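# Walsh's bound for rational points on curves, without determinants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Walsh's theorem that an irreducible projective curve of degree $d$ over $\mathbb Q$ has $O(N^{2/d})$ rational points of height at most $N$, uniformly in the curve. One application of Minkowski's theorem produces a small form whose values on the curve are all divisible by a large integer. Such a form vanishes at every point of small height. This replaces both Salberger's determinant estimates and the Bombieri–Vaaler theorem, and it works for hypersurfaces of any dimension.

## 1. Introduction

The height of a rational point of projective space is $\max_i|\xi_i|$, where the $\xi_i$ are coprime integer coordinates. Let $X(C;N)$ be the number of rational points of height at most $N$ on $C$. Throughout, $d,n,N\ge1$, and implied constants depend only on $d$ and $n$.

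**Theorem 1** (Walsh [W, Theorem 1.1]). *Every irreducible projective curve $C\subseteq\mathbb P^{n+1}$ of degree $d$ defined over $\mathbb Q$ satisfies*
$$X(C;N)\ll N^{2/d}.$$

Rational curves show that this is sharp. Like Walsh, we deduce it from the existence of an auxiliary form for hypersurfaces.

Let $f\in\mathbb Z[x_0,\dots,x_{n+1}]$ be a primitive form of degree $d$, irreducible over $\mathbb Q$. Write $\|f\|$ for the largest absolute value of its coefficients, and put
$$\ell=1+\log\|f\|,\qquad Y=N^{\frac{n+1}{nd^{1/n}}}\,\|f\|^{-\frac1{nd^{1+1/n}}}.$$
Call an integer form $g$ *auxiliary* if $f\nmid g$ and $g$ vanishes at every rational zero of $f$ of height at most $N$.

**Theorem 2.** *There is a constant $A=A(d,n)\ge1$ such that an auxiliary form of degree at most $M$ exists whenever the integer $M$ satisfies*
$$M\ge A\qquad\text{and}\qquad M\ge A\,\ell\,Y e^{A\ell/M}.\tag{1}$$

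**Corollary 3.** *There is an auxiliary form $g$ with*
$$\deg g\ll\begin{cases}\ell Y&\text{if }Y\ge1,\\[4pt] 1+\dfrac{\log N}{1+\log(1/Y)}&\text{if }Y<1.\end{cases}$$
*In particular, $\deg g\ll \ell Y+\log N+1\ll N^{(n+1)/(nd^{1/n})}$.*

### Previous work

Building on Bombieri and Pila [BP], Heath-Brown [HB] proved the bound $O_\varepsilon(N^{2/d+\varepsilon})$ for plane curves. Ellenberg and Venkatesh [EV] found the saving $\|f\|^{-1/d^2}$. Salberger [S] obtained $O(N^{2/d}\log N)$ by using many primes at once, and Walsh removed the logarithm.

Castryck, Cluckers, Dittmann and Nguyen [CCDN] showed that the constant in Theorem 1 is $O_n(d^4)$. Paredes and Sasyk [PS] extended this to global fields, and Liu [L] gave a version in Arakelov geometry. Binyamini, Cluckers and Kato [BCK], following work of Binyamini, Cluckers and Novikov, replace $d^4$ by $d^2$ at the cost of a power of $\log N$.

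All proofs of Theorem 1 known to me use Salberger's global determinant method. One selects a maximal independent set of rational points and forms interpolation determinants. Their $p$-adic valuations are estimated through local Hilbert–Samuel functions, and then minimised over all distributions of the points among residue classes. The saving in $\|f\|$ comes from the Bombieri–Vaaler theorem [BV] or, in [L], from arithmetic Hilbert–Samuel estimates.

### What is new

The contribution of this paper is the proof, which selects no points and forms no interpolation determinant. We fix an integer $Q$, roughly a factorial, and consider the forms whose values at *all* primitive integer zeros of $f$ are divisible by $Q$. Their remainders modulo $f$ form a lattice. Two elementary index computations bound its covolume, and a shortest vector gives the auxiliary form.

The construction occupies Sections 2 and 3. Section 4 deduces Theorem 1 in full, including the projection to the plane. No lemma from the determinant-method literature is assumed.

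Several ideas are borrowed. The use of all small primes is Salberger's. The gain from large coefficients is due to Ellenberg and Venkatesh. The change of coordinates and the treatment of bad primes follow Walsh and Salberger. Forcing a short lattice vector to vanish by divisibility is the principle of Coppersmith's method [Co]; see [CHHS] for its variant with integer-valued polynomials. In the real-analytic setting, determinants were replaced with Siegel's lemma by Wilkie, and with Minkowski's theorem by Habegger [Ha].

Walsh also states the refined bound $\deg g\ll\ell Y+1$ and its consequence for plane curves [W, Theorems 1.3 and 1.2]. Corollary 3 gives exactly this when $\|f\|\le N^{d(n+1)}$. It also gives it when $\|f\|\ge N^{d(n+1)+\varepsilon}$, with a constant depending on $\varepsilon$. Between these ranges our bound has an extra term of size at most $\log N$, as does the version in [CCDN, §3.1], and I do not remove it. The appendix explains why the argument in [W] does not remove it either. This term has no effect on Theorem 1.

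### Classical results used

Besides Gauss's lemma and Bézout's theorem, we use four standard facts. The last three are also used in the earlier proofs.

* **Minkowski.** A lattice of covolume $\Delta$ in $\mathbb R^s$ contains a nonzero vector whose coordinates are at most $\Delta^{1/s}$ in absolute value.
* **Chebyshev–Mertens.** For $x\ge1$ we have $\sum_{p\le x}\log p\ll x$ and $\sum_{p\le x}(\log p)/p=\log x+O(1)$.
* **Lang–Weil** [LW, Theorem 1 and Lemma 1]. An absolutely irreducible form of degree $d$ over $\mathbb F_p$ has $p^n+O(p^{n-1/2})$ zeros in $\mathbb P^{n+1}(\mathbb F_p)$. Only $O(p^{n-1})$ of them are singular, since these are also zeros of a nonzero partial derivative.
* **Noether** [Sch, Chapter V, Theorem 2A]. There are finitely many integer polynomials, depending only on $d$ and $n$, with the following property. Over any field, a nonzero form of degree $d$ in $n+2$ variables fails to be absolutely irreducible exactly when they all vanish at its coefficients.

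## 2. Two index computations

Let $F_M$ be the additive group of integer forms of degree $M$ in $x_0,\dots,x_{n+1}$. Let $S$ be the set of all primitive $\xi\in\mathbb Z^{n+2}$ with $f(\xi)=0$. For a prime $p$, let $\nu_p$ be the number of zeros of $f$ in $\mathbb P^{n+1}(\mathbb F_p)$, with each singular zero counted $d$ times.

**Lemma 4.** *Let $k\ge1$ and $b=\binom{k+n}{n+1}$. The forms $g\in F_M$ such that $p^k\mid g(\xi)$ for all $\xi\in S$ form a subgroup of index at most $p^{b\nu_p}$.*

*Proof.* Let $R=\mathbb Z[y_1,\dots,y_{n+1}]$. For $h\in R$, let $v(h)$ be the least $p$-adic valuation of a coefficient of $h(py)$. By Gauss's lemma, $v(hh')=v(h)+v(h')$. Consider the ideals
$$J_j=\{h\in R: v(h)\ge j\},$$
so that $J_j=R$ for $j\le 0$. Passing from $J_j$ to $J_{j+1}$ requires one more factor of $p$ in the coefficient of each monomial of degree at most $j$. There are $b$ monomials of degree less than $k$, so $[J_j:J_{j+1}]\le p^b$ for all $j<k$.

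Fix a zero $P\in\mathbb P^{n+1}(\mathbb F_p)$ of $f$. After permuting coordinates, $P$ is the reduction of $(1,a)$ for some $a\in\mathbb Z^{n+1}$. For a form $g$ put $g_P(y)=g(1,a+y)$, and let $\mu=v(f_P)$. Since $f$ is primitive, $1\le\mu\le d$. If $P$ is nonsingular, some linear coefficient of $f_P$ is prime to $p$, so $\mu=1$.

Multiplication by $f_P$ on the finite group $R/J_k$ has kernel $J_{k-\mu}/J_k$. Its cokernel has the same order as its kernel, so
$$[R:f_PR+J_k]=[J_{k-\mu}:J_k]\le p^{b\mu}.$$
Thus the condition $g_P\in f_PR+J_k$ defines a subgroup of $F_M$ of index at most $p^{b\mu}$.

Suppose that $g$ satisfies this condition and that $\xi\in S$ reduces to $P$. Then $\xi=\xi_0\cdot(1,a+p\eta)$ for a vector $\eta$ of $p$-adic integers, and $f_P(p\eta)=0$. Hence $p^k$ divides $g(\xi)=\xi_0^Mg_P(p\eta)$. Intersecting these subgroups over all $P$ proves the lemma. ∎

Now suppose that the coefficient $c$ of $x_0^d$ in $f$ is nonzero, and let $M\ge d$. Among the monomials of degree $M$, let $t$ be the number divisible by $x_0^d$, and let $s$ be the number of the others. Then
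$$t=\binom{M-d+n+1}{n+1}=\frac{M^{n+1}}{(n+1)!}+O(M^n),\qquad s=\sum_{j=0}^{d-1}\binom{M-j+n}{n}=\frac{dM^n}{n!}+O(M^{n-1}).\tag{2}$$

Division by $f$, as a polynomial in $x_0$, writes each $g\in F_M$ uniquely as $g=fh+\rho(g)$. Here $h$ and $\rho(g)$ are forms with rational coefficients, and $\rho(g)$ has degree less than $d$ in $x_0$. We regard the remainder $\rho(g)$ as a vector in $\mathbb R^s$ through its coefficients.

**Lemma 5.** *The group $\rho(F_M)$ is a lattice in $\mathbb R^s$ of covolume $|c|^{-t}$.*

*Proof.* Let $V=\mathbb Z^s$ be the group of forms in $F_M$ of degree less than $d$ in $x_0$. The map $\rho$ fixes $V$. Since $f$ is primitive, Gauss's lemma gives $\rho^{-1}(V)=V+fF_{M-d}$. Hence
$$[\rho(F_M):V]=[F_M:V+fF_{M-d}].$$
The group $F_M/V$ has the basis $x_0^dm$, where $m$ runs over the $t$ monomials of degree $M-d$. Each $fm$ equals $c\,x_0^dm$ plus terms of lower degree in $x_0$. So the $fm$ form a triangular system with diagonal entries $c$, and the index is $|c|^t$. ∎

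## 3. Proof of Theorem 2

We take $A\ge d$. No implied constant in this section depends on $A$.

**Reductions.** If $f$ is not absolutely irreducible, a rational zero of $f$ is a zero of each of its conjugate factors, and is therefore singular. Any nonzero partial derivative of $f$ is then auxiliary. So assume that $f$ is absolutely irreducible.

The maximum of $|h(1,a)|$ over $a\in\{0,\dots,d\}^{n+1}$ is a norm on the finite-dimensional space of real forms $h$ of degree $d$. Hence $|f(1,a)|\gg\|f\|$ for some such $a$. The unimodular substitution $x_i\mapsto x_i+a_ix_0$ $(i\ge1)$ makes $f(1,a)$ the coefficient of $x_0^d$. It changes heights, $\|f\|$, $\ell$ and $Y$ by bounded factors, which can be absorbed in $A$. So we may assume that $|c|\gg\|f\|$. By (2) we have $t/s=M/(d(n+1))+O(1)$, and therefore
$$\frac ts\log|c|=\frac{M\log\|f\|}{d(n+1)}+O(M+\ell).\tag{3}$$

**The modulus.** Call a prime $p$ *good* if $f$ is absolutely irreducible modulo $p$, and *bad* otherwise. Put
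$$K=d^{1/n}M,\qquad Q=\prod_{\text{good }p\le K}p^{\lfloor K/p\rfloor},\qquad L=\sum_{\text{good }p\le K}\frac{\log p}{p}.$$
Chebyshev's bound gives $L\ll K$ and
$$\log Q=KL+O(K).\tag{4}$$

One of Noether's polynomials is nonzero at the coefficients of $f$, and every bad prime divides its value. Hence $\sum_{p\text{ bad}}\log p\ll\ell$, and
$$\sum_{p\text{ bad}}\frac{\log p}p\le\sum_{p\le\ell}\frac{\log p}p+\frac1\ell\sum_{p\text{ bad}}\log p\le\log\ell+O(1).$$
Mertens' estimate now gives
$$L\ge\log(M/\ell)-O(1).\tag{5}$$

**The lattice.** Let
$$G=\{g\in F_M:\ Q\mid g(\xi)\text{ for all }\xi\in S\},\qquad I=[F_M:G].$$
For good $p$, the Lang–Weil estimate gives $\nu_p=p^n(1+O(p^{-1/2}))$. Applying Lemma 4 with $k=\lfloor K/p\rfloor$, we obtain
$$\begin{aligned}
\log I&\le\sum_{\text{good }p\le K}\frac{(K/p+n)^{n+1}}{(n+1)!}\,\nu_p\log p\\
&=\frac{K^{n+1}}{(n+1)!}\sum_{\text{good }p\le K}\frac{\log p}p\left(1+O\Big(\frac1{\sqrt p}+\frac pK\Big)\right)=\frac{K^{n+1}}{(n+1)!}\,\big(L+O(1)\big).
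\end{aligned}$$
By (2) we have $1/s=n!\,K^{-n}(1+O(1/K))$, so
$$\frac{\log I}{s}\le\frac{KL}{n+1}+O(K).\tag{6}$$

**A short vector.** The group $\rho(G)$ has index at most $I$ in $\rho(F_M)$. By Lemma 5, it is a lattice of covolume at most $I|c|^{-t}$. Minkowski's theorem gives $g\in G$ with
$$0<\|\rho(g)\|\le\big(I|c|^{-t}\big)^{1/s}.$$
Since $\rho(g)\neq0$, the form $g$ is not divisible by $f$.

Let $\xi\in S$ have height at most $N$. Since $f(\xi)=0$, we have
$$|g(\xi)|=|\rho(g)(\xi)|\le B,\qquad\text{where }B=sN^M\big(I|c|^{-t}\big)^{1/s}.$$
Using (3), (4) and (6), then the definition of $Y$, and then (5), we find
$$\begin{aligned}
\log\frac BQ&\le M\log N-\frac{M\log\|f\|}{d(n+1)}-\frac{nKL}{n+1}+O(M+\ell)\\
&=\frac{nK}{n+1}\Big(\log Y-L+O(1+\ell/M)\Big)\\
&\le\frac{nK}{n+1}\Big(\log\frac{\ell Y}{M}+O(1+\ell/M)\Big).
\end{aligned}$$
By (1), $\log(\ell Y/M)\le-\log A-A\ell/M$. So $B<Q$ once $A$ is large enough in terms of $d$ and $n$. The integer $g(\xi)$ is then divisible by $Q$ and smaller than $Q$ in absolute value, so it is zero. Thus $g$ is auxiliary. ∎

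## 4. Proofs of Corollary 3 and Theorem 1

**Proof of Corollary 3.** If $Y\ge1$, then $M=\lceil eA\ell Y\rceil$ satisfies (1).

If $Y=e^{-u}$ with $u>0$, take $M=\lceil A+2A\ell/(1+u)\rceil$. Then $A\ell/M\le(1+u)/2$. Since $e^{(u-1)/2}\ge(1+u)/2$, we get
$$A\ell Ye^{A\ell/M}\le A\ell\, e^{(1-u)/2}\le\frac{2A\ell}{1+u}\le M,$$
so (1) holds. Finally, $\ell=1+d(n+1)\log N+nd^{1+1/n}u$, which gives $M\ll1+(\log N)/(1+u)$. ∎

**Proof of Theorem 1.** First let $C$ be a plane curve, defined by a primitive irreducible form $f$. Corollary 3 with $n=1$ gives an auxiliary form $g$ of degree $O(N^{2/d})$. It is coprime to $f$, so Bézout's theorem gives
$$X(C;N)\le d\deg g\ll N^{2/d}.$$

The general case follows by a standard projection, which we give in full. Given at most $d^2$ nonzero vectors in $\overline{\mathbb Q}^{\,n+2}$, some linear form with coefficients in $\{0,\dots,d^2\}$ is nonzero on all of them. Indeed, a nonzero polynomial of degree at most $d^2$ cannot vanish on all of $\{0,\dots,d^2\}^{n+2}$. Call linear forms with such coefficients *small*.

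Let $\lambda_0$ be a coordinate that does not vanish identically on $C$. The geometric components of $C$ are conjugate, so $\lambda_0$ has at most $d$ zeros on $C$. Choose a small $\lambda_1$ that is nonzero at each of them. Then
$$\varphi=(\lambda_0:\lambda_1):C\to\mathbb P^1$$
is a finite morphism of degree $d$, whose fibres are hyperplane sections. As the characteristic is zero, some fibre $\varphi^{-1}(1:\tau)$ consists of $d$ distinct geometric points $P_1,\dots,P_d$. Scale their coordinates so that $\lambda_0(P_i)=1$, and choose a small $\lambda_2$ that is nonzero on every difference $P_i-P_j$ with $i\ne j$.

Let $\pi=(\lambda_0:\lambda_1:\lambda_2)$. The image $C'=\pi(C)$ is an irreducible plane curve over $\mathbb Q$ of degree at most $d$. The line $x_1=\tau x_0$ meets $C'$ in $d$ distinct points. It is not contained in $C'$, because $(0:0:1)\notin C'$. Hence $\deg C'=d$.

Each fibre of $\pi$ lies in a fibre of $\varphi$, so it has at most $d$ points. Also, $\pi$ increases heights by at most a bounded factor. Therefore
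$$X(C;N)\le d\,X(C';O(N))\ll N^{2/d}.\qquad∎$$

## Appendix. The additive term in the refined bound

Nothing above depends on this appendix. It concerns the difference between Corollary 3 and the bound $\ell Y+1$ stated in the arXiv version of [W].

The argument in [W, §4] takes $M\asymp\ell Y$. It first disposes of the case where $\|f\|$ is a large power of $N$. It then discards an error of size $M^{-1}\log\|f\|$, which corresponds to our term $\ell/M$. This is harmless when $Y\gg1$, but the error is unbounded as $Y\to0$. Thus that argument covers the case $Y\gg1$ and the case where $\|f\|$ is a large power of $N$. In both cases Corollary 3 also gives $\deg g\ll\ell Y+1$.

Removing the extra term in the remaining range appears to be a separate and harder problem. Cilleruelo and Córdoba [CC] proved that an arc of length $R^{1/2-\varepsilon}$ on the circle $x^2+y^2=R^2$ contains $O_\varepsilon(1)$ lattice points. As far as I know, it is open whether an arc of length $R^{1/2}/\log R$ contains $O(1)$ of them.

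**Proposition 6.** *Suppose that every primitive irreducible ternary quadratic form $f$ has $O(\ell N\|f\|^{-1/4}+1)$ rational zeros of height at most $N$, for all $N\ge1$. Then every arc of length $T=R^{1/2}/\log R$ on $x^2+y^2=R^2$ contains $O(1)$ lattice points.*

*Proof.* We may assume that $R$ is large and, by symmetry, that the arc contains a lattice point $(a,b)$ with $b\ne0$. The integers $m=R^2$ and $2b^2-1$ have $O(1)$ prime factors of size at least $T$. By Bertrand's postulate there are therefore primes $p\nmid m$ and $q\nmid 2b^2-1$ with $T\le p\ll T$ and $p^2\le q\ll p^2$.

For a lattice point $(a+u,b+v)$ on the arc, put $w=au+bv=-(u^2+v^2)/2$. Eliminating $v$ gives $\Phi(u,w,1)=0$, where
$$\Phi(u,w,z)=mu^2-2auw+w^2+2b^2wz$$
is a nondegenerate quadratic form. Put
$$f(x,y,z)=\Phi\big(qx,\ p(qy-z),\ pz\big).$$
This form is also nondegenerate, hence irreducible. Its coefficients of $x^2$, $y^2$ and $z^2$ are $mq^2$, $p^2q^2$ and $p^2(1-2b^2)$. So $f$ is primitive, and $R^2q^2\le\|f\|\le R^{O(1)}$.

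The lattice points on the arc give distinct zeros $(pu:w+1:q)$ of $f$, each of height at most $q$. By hypothesis, their number is
$$\ll\frac{q\log R}{(R^2q^2)^{1/4}}+1\ll\frac{T\log R}{R^{1/2}}+1\ll1.\qquad∎$$

## References

[BCK] G. Binyamini, R. Cluckers, F. Kato, *Sharp bounds for the number of rational points on algebraic curves and dimension growth, over all global fields*, arXiv:2401.03982.

[BP] E. Bombieri, J. Pila, *The number of integral points on arcs and ovals*, Duke Math. J. 59 (1989).

[BV] E. Bombieri, J. Vaaler, *On Siegel's lemma*, Invent. Math. 73 (1983).

[CC] J. Cilleruelo, A. Córdoba, *Trigonometric polynomials and lattice points*, Proc. Amer. Math. Soc. 115 (1992).

[CCDN] W. Castryck, R. Cluckers, P. Dittmann, K. H. Nguyen, *The dimension growth conjecture, polynomial in the degree and without logarithmic factors*, Algebra Number Theory 14 (2020); arXiv:1904.13109.

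[CHHS] T. Chinburg, B. Hemenway, N. Heninger, Z. Scherr, *Cryptographic applications of capacity theory: on the optimality of Coppersmith's method for univariate polynomials*, arXiv:1605.08065.

[Co] D. Coppersmith, *Small solutions to polynomial equations, and low exponent RSA vulnerabilities*, J. Cryptology 10 (1997).

[EV] J. Ellenberg, A. Venkatesh, *On uniform bounds for rational points on nonrational curves*, Int. Math. Res. Not. (2005).

[Ha] P. Habegger, *Diophantine approximations on definable sets*, arXiv:1608.04547.

[HB] D. R. Heath-Brown, *The density of rational points on curves and surfaces*, Ann. of Math. 155 (2002).

[L] C. Liu, *On the global determinant method*, Bull. Soc. Math. France 150 (2022); arXiv:2101.07453.

[LW] S. Lang, A. Weil, *Number of points of varieties in finite fields*, Amer. J. Math. 76 (1954).

[PS] M. Paredes, R. Sasyk, *Uniform bounds for the number of rational points on varieties over global fields*, arXiv:2101.12174.

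[S] P. Salberger, *Counting rational points on projective varieties*, Proc. London Math. Soc. 126 (2023).

[Sch] W. M. Schmidt, *Equations over Finite Fields: An Elementary Approach*, Lecture Notes in Math. 536, Springer, 1976.

[W] M. N. Walsh, *Bounded rational points on curves*, Int. Math. Res. Not. (2015); arXiv:1308.0574. Numbering refers to the arXiv version.
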